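\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[Complete deformable minimal hypersurfaces]{Complete Deformable Minimal Hypersurfaces in Space Forms: the Sharp Curvature Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate of curvature growth up to which the known classification of complete minimal hypersurfaces with vanishing Gauss-Kronecker curvature in a 4-dimensional space form remains true. Beyond this rate, generic local examples are limits of complete ones. In $\R^4$ we give a global parametrization without curvature assumptions, and we construct a complete example of constant type number two that is not a cylinder.
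\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Beez and Killing, a hypersurface of a space form is rigid wherever its type number, the rank of its shape operator $A$, exceeds $2$. Thus the locally deformable minimal hypersurfaces $f:M^3\to\Q^4_c$, $c\in\{-1,0,1\}$, have Gauss-Kronecker curvature $K=\det A=0$. There are many local examples. M. Dajczer and D. Gromoll \cite{DG1} parametrized them by their Gauss maps, and A. Savas-Halilaj \cite{SH} extended this description across the totally geodesic points.

The known complete examples are much more special. We call a complete minimal hypersurface with $K=0$ \emph{standard} if it is totally geodesic, or
\begin{itemize}
\item $c=0$ and it is a cylinder over a minimal surface in $\R^3$, or
\item $c=1$ and it is locally the polar map, that is, the map given by the unit normal vectors, of a branched superminimal surface in $\Sp^4$, or
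\item $c=-1$ and it consists of the geodesics normal to a horosphere or an equidistant hypersurface along a minimal surface of the latter.
\end{itemize}
Following work of J. Ramanathan \cite{Ra} and of T. Hasanis et al. \cite{HSV1,HSV2,HSV3}, it was proved in \cite[Theorem 1.2]{SH} that $f$ is standard if the scalar curvature $6c-|A|^2$ is bounded from below. For $c=0,1$, Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV1,DKSV2} weakened this hypothesis to the Omori-Yau maximum principle. Their theorem for $c=-1$ \cite{DKSV3} keeps the curvature bound. These three papers allow any codimension. In \cite{DKSV1} it is posed as an open problem whether any Euclidean space contains a complete non-cylindrical minimal $3$-fold with positive index of relative nullity.

We solve this problem in codimension one, and we determine in all three space forms exactly where the classification stops. Throughout, manifolds are connected, $r$ is the intrinsic distance from a fixed point, and $\kappa:[0,\infty)\to[1,\infty)$ is continuous and non-decreasing. We consider the condition
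\begin{equation}\label{growth}
|A|\le\kappa(r)\quad\text{outside a compact set.}
\end{equation}

\begin{theorem}\label{T1}
Let $c\in\{-1,0,1\}$.
\begin{enumerate}
\item[$a)$] If $\int_0^\infty dr/\kappa(r)=\infty$, then every complete minimal hypersurface of $\Q^4_c$ with $K=0$ that satisfies \eqref{growth} is standard. The same is true with the Omori-Yau principle in place of \eqref{growth}.
\item[$b)$] If $\int_0^\infty dr/\kappa(r)<\infty$, then there is a complete minimal immersion $\R^3\to\Q^4_c$ with $K=0$ that satisfies \eqref{growth} and is not standard.
\end{enumerate}
\end{theorem}

The main assertion is $b)$. It shows, for instance, that the lower bound $-C(r\log r)^2$ for the scalar curvature in \cite{DKSV1} cannot be relaxed to $-r^2(\log r)^{2+\varepsilon}$. Part $a)$ is new only for $c=-1$; for $c=0,1$ it follows from \cite{DKSV1,DKSV2,Bo}. In hyperbolic spaces, the existence of complete submanifolds other than generalized cones is indicated in the introduction of \cite{DKSV3}, with no control of the codimension or the curvature.

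The examples in $b)$ are abundant. If $f$ is not totally geodesic, it has an analytic nullity line field. A local unit section $e$ of it satisfies $\nabla_Xe=vX+uJX$ for $X\perp e$, where $J$ is the rotation by a right angle in $e^\perp$; see Section 5. Put $\phi=v+iu$, and call a point \emph{generic} if $u\ne0$ and $\phi^2+c\neq0$ there. Generic points form an open dense set, unless $e^\perp$ is integrable or $f$ is a polar map of a superminimal surface.

\begin{theorem}\label{T2}
Let $\int_0^\infty dr/\kappa(r)<\infty$, and let $f:M^3\to\Q^4_c$ be a minimal immersion with $K=0$, not necessarily complete. Near any generic point, and in suitable coordinates, $f$ is a $C^\infty$ limit of non-standard complete minimal immersions $\R^3\to\Q^4_c$ with $K=0$, each satisfying \eqref{growth}.
\end{theorem}

These hypersurfaces may have totally geodesic points. The rigidity theory of complete Euclidean hypersurfaces \cite{DG2} leads to a further question, recorded as open by M.I. Jimenez \cite{Ji}. Does $\R^4$ contain a complete, isometrically bendable hypersurface of \emph{constant} type number $2$ that is neither ruled nor surface-like (a cylinder or a cone over a surface)? Our last theorem answers this too, though with no estimate of the curvature.

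\begin{theorem}\label{T3}
Let $B$ be the open unit disc.
\begin{enumerate}
\item[$a)$] A complete simply connected minimal hypersurface of $\R^4$ with $K=0$ is either a cylinder, or is given on $B\times\R$ by
\begin{equation}\label{euc}
f(z,t)=t\,\eta(z)+\int^z(\eta\,{*da}-a\,{*d\eta}),
\end{equation}
where $\eta:B\to\Sp^3$ is a conformal minimal immersion with metric $g_\eta$, and $a>0$ solves $\Delta_{g_\eta}a+2a=0$. Conversely, \eqref{euc} is always a minimal immersion with $K=0$, and it is complete if $a^2g_\eta$ is complete.
\item[$b)$] There is a complete minimal hypersurface of $\R^4$ with type number $2$ at every point, no open part of which is ruled or surface-like, and which has a non-trivial one-parameter family of isometric deformations.
\end{enumerate}
\end{theorem}

Section 2 produces complete solutions of an elliptic system on the disc. Section 3 constructs complete minimal surfaces in small balls of $\Sp^3$; it is needed only for Theorem \ref{T3}$b)$. In Section 4 we turn solutions of the system into hypersurfaces, and in Section 5 we reverse this process. The theorems are proved in Section 6.

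\section{An elliptic system on the disc}

Let $\sn_c$ be $\sin$, the identity or $\sinh$ for $c=1,0,-1$, and let $\cs_c=\sn_c'$. Write $\Delta_0=4\partial_z\partial_{\bar z}$. The Gauss and Codazzi equations of our hypersurfaces will reduce to
\begin{equation}\label{sys}
\Delta_0w=|Q|^2e^{-2w}-e^{2w}\cs_{-c}(2a),\qquad
\Delta_0a=-e^{2w}\sn_{-c}(2a),\qquad Q_{\bar z}=0,
\end{equation}
with $w,a$ real. The system is invariant under holomorphic changes of coordinate that preserve $e^w|dz|$, $a$ and $Q\,dz^2$.

The term $|Q|^2e^{-2w}$ will be large, and it has the wrong sign for the maximum principle. We remove it by passing to a matrix equation, in the spirit of the gauge-theoretic form of the harmonic map equations \cite{Hi}. For a holomorphic map $s$ into $\C^2$ and a positive Hermitian $2\times2$ matrix function $H$, put
\[
N=s^*Hs,\qquad Ds=s'+H^{-1}H_zs,\qquad q=\det(s,Ds),\qquad \mathcal R=4(H^{-1}H_z)_{\bar z},
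\]
and consider the system
\begin{equation}\label{mat}
\mathcal R=-\cs_{-c}(2a)\,N\,(2ss^*H-NI),\qquad \Delta_0a=-N^2\sn_{-c}(2a).
\end{equation}

\begin{lemma}\label{lift}
Let $(H,a,s)$ solve \eqref{mat} on a disc centered at $0$, with $s$ nowhere zero. Then $\det H=|e^{\chi}|^2$ for a holomorphic $\chi$ with $\chi(0)\in\R$, and $(\log N,a,2e^\chi q)$ solves \eqref{sys}. Every solution of \eqref{sys} with $w(0)=0$ arises near $0$ in this way, with $s=(1,0)^T$ and $H(0)=I$.
\end{lemma}

\begin{proof}
For any $H$, the matrix $H\mathcal R=\Delta_0H-4H_{\bar z}H^{-1}H_z$ is Hermitian, and $\operatorname{tr}\mathcal R=\Delta_0\log\det H$. We have $N_z=s^*HDs$, $(s^*H)_{\bar z}=(Ds)^*H$ and $4(Ds)_{\bar z}=\mathcal Rs$. The Gram determinant of $s,Ds$ with respect to $H$ is $|q|^2\det H$. Hence
\begin{equation}\label{id}
4q_{\bar z}=\det(s,\mathcal Rs),\qquad
\Delta_0\log N=\frac{4|q|^2\det H}{N^2}+\frac{s^*H\mathcal Rs}{N}.
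\end{equation}
Since $\mathcal R$ is self-adjoint with respect to $H$, the first equation in \eqref{mat} is equivalent to
\begin{equation}\label{eig}
\operatorname{tr}\mathcal R=0,\qquad \mathcal Rs=-\cs_{-c}(2a)N^2s.
\end{equation}
This gives the first assertion. For the second, solve $2\gamma_z=Qe^{-2w}$ near $0$ with $\gamma(0)=0$, and set
\[
H=\begin{pmatrix}e^w&e^w\bar\gamma\\ e^w\gamma&e^w|\gamma|^2+e^{-w}\end{pmatrix}.
\]
Then $\det H=1$, $N=e^w$ and $2q=Q$. So \eqref{sys} and \eqref{id} imply \eqref{eig}.
\end{proof}

Let $\varrho=1-|z|$, and let $G$ be the positive Green operator of $B$, so that $\Delta_0GF=-F$. For vector-valued maps on $B$ define
\[
\|F\|_Y=\sup\varrho^2|F|+\sup G|F|,\qquad
\|U\|_X=\sup|U|+\|\Delta_0U\|_Y,\qquad
[s]=\big\||s|^4\big\|_Y^{1/4}.
\]
Let $Y$ be the Banach space of continuous maps with finite norm. Let $X$ be the space of bounded $C^1$ maps whose distributional Laplacian lies in $Y$. The interior gradient estimate gives
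\begin{equation}\label{grad}
\varrho|\nabla U|\le C\|U\|_X.
\end{equation}
So $X$ is a Banach space, and $\|GF\|_X\le2\|F\|_Y$. By the inequalities of Minkowski and H\"older, $[\,\cdot\,]$ is a norm and $\||s|^3|\tilde s|\|_Y\le[s]^3[\tilde s]$.

\begin{lemma}\label{fix}
Write $U=(H,a)$, fix a constant $U_0=(I,a_0)$, and let $\varepsilon>0$ be small enough. Suppose that $(U_*,s_*)$ solves \eqref{mat} on $B$, that $s$ is holomorphic, and that $\|U_*-U_0\|_X$, $[s_*]$ and $[s-s_*]$ are at most $\varepsilon/2$. Then \eqref{mat} has a smooth solution $(U,s)$ with $\|U-U_*\|_X\le[s-s_*]$.
\end{lemma}

\begin{proof}
Integrate the identity $2|\nabla U|^2=\Delta_0|U|^2-2\langle U,\Delta_0U\rangle$ against the Green functions of discs exhausting $B$. This gives
\[
2G|\nabla U|^2\le\sup|U|^2+2\sup|U|\,\sup G|\Delta_0U|,\qquad U\in X.
\]
With \eqref{grad} and the Cauchy-Schwarz inequality we obtain
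\begin{equation}\label{bil}
\big\||\nabla U|\,|\nabla\tilde U|\big\|_Y\le C\|U\|_X\|\tilde U\|_X.
\end{equation}

After its first equation is multiplied by $H$, the system \eqref{mat} reads $\Delta_0U=\mathcal N(U,s)$ in the space of pairs of a Hermitian matrix and a real number. Here $\mathcal N$ is the sum of a quadratic form in $\nabla U$ and a homogeneous quartic in $(s,\bar s)$, with coefficients smooth in $U$ near $U_0$. Hence $|\mathcal N(U,s)-\mathcal N(\tilde U,\tilde s)|$ is at most a constant times
\[
|U-\tilde U|(|\nabla U|^2+|s|^4)+|\nabla(U-\tilde U)|(|\nabla U|+|\nabla\tilde U|)+|s-\tilde s|(|s|^3+|\tilde s|^3).
\]
If $\|U-U_0\|_X$, $\|\tilde U-U_0\|_X$, $[s]$ and $[\tilde s]$ are at most $\varepsilon$, then \eqref{bil} yields
\[
\|\mathcal N(U,s)-\mathcal N(\tilde U,\tilde s)\|_Y\le C\varepsilon\big(\|U-\tilde U\|_X+[s-\tilde s]\big).
\]
For $4C\varepsilon\le1$, the map $U\mapsto U_*-G\big(\mathcal N(U,s)-\mathcal N(U_*,s_*)\big)$ is therefore a contraction of the closed ball of radius $[s-s_*]$ about $U_*$ in $X$. Its fixed point solves \eqref{mat} and is smooth by elliptic regularity.
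\end{proof}

Next we choose $s$. The use of two lacunary series to realize a radial weight is due to W. Ramey and D. Ullrich \cite{RU}; see \cite{AD} for general weights. Put $L=\log(1/\varrho)$. The symbol $\asymp$ means that a ratio lies between two positive constants.

\begin{lemma}\label{lac}
Let $\int_0^\infty dr/\kappa<\infty$. There are a positive non-increasing $C^1$ function $\mu$ on $[0,\infty)$ and a holomorphic map $\hat s:B\to\C^2$ with non-constant components that have the following properties.
\begin{enumerate}
\item[$a)$] For each integer $j\ge1$, we have $\mu(jr)\ge j/\kappa(r)$ for all large $r$.
\item[$b)$] Let $R'=\mu(R)$, $R(0)=0$ and $m=R'$. Then $R$ is unbounded, and $-\frac12\le m'/m\le0$.
\item[$c)$] $|\hat s|^2\asymp m(L)/\varrho$ near $\partial B$, and $[\hat s]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\ge0$ let $\mu_0(x)=\sum_{j\ge1}\min\{\varepsilon_j,\,j/\kappa(x/j)\}$, where $0<\varepsilon_j\le2^{-j-1}$ is so small that the $j$-th term has integral at most $2^{-j}$. Put $\mu_0(x)=\mu_0(0)$ for $x<0$, and $\mu(x)=\int_{x-1}^x\mu_0$. Then $\mu\ge\mu_0$, $\mu$ is integrable on $[0,\infty)$, and $-\frac12\le\mu'\le0$. Since $\kappa\to\infty$, we get $a)$. Since $\mu>0$ and $m'/m=\mu'(R)$, we get $b)$.

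The function $W(L)=(e^Lm(L))^{1/2}$ satisfies $\frac14\le(\log W)'\le\frac12$. For a large integer $n$, put $W_k=W(k\log n)$, $k\ge1$, and
\[
\hat s=\Big(\sum_{k\text{ odd}}W_kz^{n^k},\ \sum_{k\text{ even}}W_kz^{n^k}\Big).
\]
Suppose that $n^{-k-1}\le\varrho\le n^{-k}$, so that $W(L)\asymp W_k$. The $k$-th term has modulus at least $W_k/4$. The other terms of the same parity contribute at most
\[
W_k\sum_{j\ge1}\big(n^{-j/2}+n^je^{-n^{2j-1}}\big)\le W_k/8 .
\]
All the terms together contribute at most $W_k\big(1+\sum_{j\ge1}(n^{-j/4}+n^{j/2}e^{-n^{j-1}})\big)$. Thus $|\hat s|\asymp W(L)$ near $\partial B$.

Finally, $m$ is bounded, and the Green potential of the radial function $m(L)^2/\varrho^2$ is largest at $0$. Because $x\log(1/x)\le1-x$, its value there is at most $\int_0^\infty m^2\,dL=\int_0^\infty\mu<\infty$. Hence $[\hat s]<\infty$.
\end{proof}

\begin{proposition}\label{sol}
Let $\int_0^\infty dr/\kappa<\infty$ and $\varepsilon>0$, and let $(w_*,a_*,Q_*)$ solve \eqref{sys} near $0$. After a dilation of the coordinate, this solution is a limit in $C^\infty_{\rm loc}(B)$ of solutions $(w,a,Q)$ on $B$ such that:
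\begin{enumerate}
\item[$a)$] $|a-a_*(0)|\le\varepsilon$, and the metric $g=e^{2w}|dz|^2$ is complete;
\item[$b)$] for every $C_1\ge1$ and all sufficiently large $r$, we have $C_1|Q|e^{-2w}\le\kappa(r)$ on the $g$-ball of radius $C_1r$ about $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\varepsilon$ is small and $w_*(0)=0$. Lemma \ref{lift} gives a solution $(U_*,s_*)$ of \eqref{mat}. A dilation by a factor $\lambda>0$ replaces it by $(U_*(\lambda z),\sqrt\lambda\,s_*)$. For small $\lambda$, this pair satisfies the hypotheses of Lemma \ref{fix} with $U_0=U_*(0)$. We keep the notation $(U_*,s_*)$ for it.

Let $s=s_*+\alpha\hat s$ with $\alpha>0$. The second component of $\hat s$ has only countably many zeros, and $s_*=(\sqrt\lambda,0)^T$. So $s$ is nowhere zero for all but countably many $\alpha$. For such $\alpha$, small enough, Lemmas \ref{fix} and \ref{lift} give a solution $(w,a,Q)$ with $|a-a_*(0)|\le\varepsilon$. As $\alpha\to0$ we have $U\to U_*$ in $X$, hence in $C^\infty_{\rm loc}$ by interior estimates. Therefore $(w,a,Q)\to(w_*,a_*,Q_*)$.

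Now fix $\alpha$. Since $m(L)/\varrho\to\infty$ at $\partial B$ and $H$ is uniformly close to $I$,
\[
e^w\asymp|s|^2\asymp m(L)/\varrho\quad\text{on all of }B.
\]
Also $|d(R(L))|\le m(L)|dz|/\varrho$. Thus $R(L)\le C\operatorname{dist}_g(0,z)$, and $g$ is complete. Cauchy's estimate on discs of radius $\varrho/2$ gives $|s'|\le C|s|/\varrho$, and \eqref{grad} gives $|H_z|\le C/\varrho$. Hence $|Q|\le C|s|^2/\varrho$, and
\[
|Q|e^{-2w}\le\frac{C}{m(L)}=\frac{C}{\mu(R(L))}\le\frac{C}{\mu(C\operatorname{dist}_g(0,z))}.
\]
Part $b)$ follows from Lemma \ref{lac}$a)$ with $j\ge CC_1$.
\end{proof}

\section{Bounded minimal surfaces in the sphere}

The aim of this section is the following spherical analogue of the theorem of N. Nadirashvili \cite{Na}; see also \cite{CR}.

\begin{theorem}\label{CY}
Every open ball of $\Sp^3$ contains a complete, simply connected, immersed minimal surface whose second fundamental form vanishes nowhere.
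\end{theorem}

We follow Nadirashvili's scheme as developed for null curves by A. Alarc\'on and F.J. L\'opez \cite{AL1,AL2}, with oscillating arcs and L\'opez-Ros deformations that fix one component. We apply it to a whole family of linear differential equations at once, and then pass to $\Sp^3$ by the loop group method of \cite{Uh,DPW}.

Call a holomorphic map $s$ into $\C^2$ \emph{admissible} if $\det(s,s')$ has no zeros. The \emph{$s$-length} of a path is $\int|s|^2|dz|$. For $y\in\C^2$, define $\Theta_y\in\mathfrak{sl}_2(\C)$ by $\Theta_yx=\det(y,x)y$. Then $\Theta_y^2=0$, $|\Theta_y|=|y|^2$, and $P\Theta_yP^{-1}=\Theta_{Py}$ for $P\in SL_2(\C)$. For $\nu\in\C$, let $\Phi_s(z,\nu)\in SL_2(\C)$ solve
\[
\partial_z\Phi_s=\nu\,\Phi_s\Theta_s,\qquad\Phi_s(0,\nu)=I.
\]
It is entire in $\nu$, and $\Phi_s=I+\nu Z_s+O(\nu^2)$ with $Z_s=\int_0^z\Theta_s\,dz$. In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L^2$ norm and inner product of matrix functions on the circle $|\nu|=4$.

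\begin{lemma}\label{step}
There is an absolute constant $C$ with the following property. Let $D\ni0$ be a smooth Jordan domain, let $s$ be admissible near $\bar D$ with $\|\Phi_s-I\|^2\le\rho\le1$ on $\bar D$, and let $0<\delta<1$. Then there are a smooth Jordan domain $\tilde D\supset\bar D$ and an entire admissible map $\tilde s$, as close to $s$ on $\bar D$ as we wish, such that:
\begin{enumerate}
\item[$a)$] $\|\Phi_{\tilde s}-I\|^2\le\rho+C\delta^2$ on the closure of $\tilde D$;
\item[$b)$] every path from $\bar D$ to $\partial\tilde D$ has $\tilde s$-length at least $\delta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\partial D$ into arcs $I_j$ from $p_j$ to $p_{j+1}$, with indices modulo $n\ge3$, and put $\Phi_j=\Phi_s(p_j,\cdot)$. Take the arcs so short that, for $z\in I_j$,
\begin{equation}\label{osc}
\max_{|\nu|=4}|\Phi_s(z,\nu)-\Phi_j(\nu)|<\delta^2 .
\end{equation}
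Choose a linear functional $\ell_j$ on $\mathfrak{sl}_2(\C)$ within $\delta$ of $Z\mapsto(\nu\Phi_jZ,\Phi_j-I)$, such that the quadratic form $y\mapsto\ell_j(\Theta_y)$ is non-degenerate. The norms $|\ell_j|$ are bounded by an absolute constant. Put $q_j(y)=|\ell_j(\Theta_y)|/|\ell_j|\le|y|^2$.

\smallskip\noindent\emph{Step 1: oscillating arcs.}
Attach short disjoint outer normal segments $T_j$ at the points $p_j$. Let $\Gamma=\bar D\cup\bigcup T_j$ and $\Gamma_j=T_j\cup I_j\cup T_{j+1}$. We extend $s$ smoothly along the segments, leaving it unchanged near each $p_j$, so that $\det(s,s')\ne0$, \eqref{osc} holds on $\Gamma_j$, and
\begin{equation}\label{long}
\int_{T_j}\min\{q_{j-1}(s),q_j(s)\}\,|dz|>1 .
\end{equation}
To do so, start with $e^{ikx}y$, where $x$ is arclength on $T_j$ and $y$ is a fixed vector with $q_{j-1}(y)$ and $q_j(y)$ large. Along $T_j$ we then have $\Phi_s=\Phi_j(I+O(1/k))$, so \eqref{osc} and \eqref{long} hold for large $k$. Both survive changes that are small in $L^2(T_j)$. We may therefore match the given $s$ near $p_j$. A generic perturbation then avoids the condition $\det(s,s')=0$, which has real codimension two.

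Now $s''=\alpha s'+\beta s$, where $\alpha,\beta$ are continuous on $\Gamma$ and holomorphic in $D$. Approximate them by polynomials, using Mergelyan's theorem, and solve the equation with the same data at $0$. This gives an entire admissible map $s^0$, uniformly close to $s$ on $\Gamma$.

Form a piecewise smooth Jordan domain $D'$ by adding to $D$ a thin collar and, around each $T_j$, a thin rectangle whose outer side passes through the tip of $T_j$. Then $\bar D'\setminus\Gamma$ has $n$ components $\Omega_j$, with $\bar\Omega_j\cap\Gamma=\Gamma_j$. Make $D'$ so thin that \eqref{osc} holds for $s^0$ on $\bar\Omega_j$. We also require that \eqref{long} hold for $s^0$ when the integrand is replaced by its minimum over each cross-section of the rectangle, and the cross-sections meeting the collar are omitted.

Apart from the outer sides of the rectangles, $\partial D'$ consists of arcs with compact closures $J_j\subset\Omega_j$. Let $K_j\subset\Omega_j$ be a closed piecewise smooth Jordan domain that is a neighborhood of $J_j$ in $\bar D'$. There is $d>0$ such that every path in $\bar D'$ from $\bar D$ to $J_j$ has a subpath in $K_j$ of diameter at least $d$.

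\smallskip\noindent\emph{Step 2: deformations.}
We construct entire admissible maps $s^1,\dots,s^n$ in turn, so that:
\begin{itemize}
\item $s^j$ is as close as we wish to $s^{j-1}$ on $E_j=\bar D'\setminus\Omega_j$;
\item $\ell_j(\Theta_{s^j})=\ell_j(\Theta_{s^{j-1}})$ everywhere;
\item paths in $K_j$ of diameter at least $d$ have $s^j$-length greater than $2$.
\end{itemize}
Use linear coordinates on $\C^2$ in which $\ell_j(\Theta_y)=y_1y_2$. Write $s^{j-1}=(y_1,y_2)$ and $V=y_1y_2'-y_2y_1'$. For a polynomial $P$, set
\[
s^j=(e^{-h}y_1,e^hy_2),\qquad h=\int_0^zV\,\frac{e^{y_1y_2P}-1}{2y_1y_2}\,dz .
\]
This map is entire, it has the second property, and its Wronskian is $V+2y_1y_2h'=Ve^{y_1y_2P}\neq0$.

To choose $P$, join $E_j$ to $K_j$ by a smooth arc, so that the union has connected complement. Let $\psi\ge0$ be a bump function on a short interior subarc where $y_1y_2\ne0$, with $\int\psi V(y_1y_2)^{-1}dz\ne0$. For $\Lambda\in\C\setminus\R$, let $P_0=\log(1+\Lambda\psi)/(y_1y_2)$ on this subarc and $P_0=0$ on the rest of the union. With $P_0$ in place of $P$, the function $h$ vanishes on $E_j$ and is constant on $K_j$. The real part of this constant is as large as we wish for suitable $\Lambda$. Since $y_2$ has finitely many zeros in $K_j$, the integrals $\int|y_2|^2|dz|$ over paths in $K_j$ of diameter at least $d$ have a positive lower bound. So a polynomial $P$ close enough to $P_0$, given by Mergelyan's theorem, yields the other two properties.

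Put $\tilde s=s^n$. Note that $\Gamma\subset E_i$ for all $i$, and $\bar\Omega_j\subset E_i$ for $i\ne j$. If the approximations are fine enough, then \eqref{osc} holds for $\tilde s$ on $\Gamma_j$, and $\ell_j(\Theta_{\tilde s})$ is as close as we wish to $\ell_j(\Theta_{s^0})$ on $\bar\Omega_j$. By \eqref{osc} and Cauchy's estimate, $Z_{s^0}$ varies by at most $\delta^2$ on $\bar\Omega_j$. Hence
\begin{equation}\label{orth}
|\ell_j(Z_{\tilde s}(z)-Z_{\tilde s}(z_0))|\le C\delta^2\qquad(z,z_0\in\bar\Omega_j).
\end{equation}
Moreover, every path from $\bar D$ to $\partial D'$ has $\tilde s$-length greater than $1$. Indeed, stop it when it first meets $\partial D'$. If it ends on some $J_j$, use the third property above. Otherwise it runs through a rectangle lengthwise, and we use $|\tilde s|^2\ge q_j(\tilde s)$ on each $\bar\Omega_j$ together with the strengthened form of \eqref{long}.

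\smallskip\noindent\emph{Step 3: the new domain.}
The set $O$ of points at $\tilde s$-distance less than $\delta$ from $\bar D$ is relatively compact in $D'$. Any $z\in O\cap\bar\Omega_j$ is joined to some $z_0\in\Gamma_j$ by a path of $\tilde s$-length less than $\delta$. Put $Z=Z_{\tilde s}(z)-Z_{\tilde s}(z_0)$, so that $|Z|\le\delta$. Picard iteration along this path gives $\Phi_{\tilde s}(z)=\Phi_{\tilde s}(z_0)(I+\nu Z+O(\delta^2))$, uniformly on $|\nu|=4$. By \eqref{osc},
\[
\|\Phi_{\tilde s}(z)-I\|^2\le\|\Phi_j-I\|^2+2\re(\nu\Phi_jZ,\Phi_j-I)+C\delta^2 .
\]
The middle term is $O(\delta^2)$, by \eqref{orth} and the choice of $\ell_j$. So the bound in $a)$ holds on $O\setminus D$.

Choose a smooth domain, relatively compact in $O$, that contains all points at $\tilde s$-distance at most $\delta/2$ from $\bar D$. Let $\tilde D$ be the Jordan domain enclosed by its outer boundary. Then $b)$ holds, and $a)$ follows because $\|\Phi_{\tilde s}-I\|^2$ is subharmonic.
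\end{proof}

\begin{proof}[Proof of Theorem \ref{CY}]
Fix a small $\varepsilon>0$. Start with $s=(1,z)$ on a small disc, and apply Lemma \ref{step} repeatedly with $\delta_k=1/(k+k_0)$, where $k_0$ is large. We obtain maps $s_k$ on increasing domains $D_k$, with $\|\Phi_{s_k}-I\|^2\le\varepsilon$ on $\bar D_k$. Take the approximations so fine that $s_k$ converges locally uniformly on the simply connected domain $\Sigma=\bigcup D_k$, and that the limit $s$ satisfies $\det(s,s')(0)\ne0$ and $2|s|^2\ge|s_k|^2$ on $\bar D_k$. By Hurwitz's theorem, $s$ is admissible. Since $\sum\delta_k=\infty$, the metric $|s|^4|dz|^2$ is complete on $\Sigma$. Also $\|\Phi_s-I\|^2\le\varepsilon$.

We use the following factorization \cite[Theorem 8.1.1]{PS}. Every smooth loop in $GL_n(\C)$, defined on $|\lambda|=1$, is uniquely a product $FP$, where $F$ is unitary with $F(1)=I$, and $P$ extends to a holomorphic map from the unit disc to $GL_n(\C)$. The factors depend smoothly on the loop. Write
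\[
\Phi_s(z,\lambda^{-1}-1)=F(z,\lambda)P(z,\lambda),\qquad P=(I+\lambda P_1+\cdots)P_0 .
\]
By uniqueness for $n=1$, both factors have determinant $1$. By Cauchy's estimates, the loops on the left tend to $I$ in $C^\infty$, uniformly in $z$, as $\varepsilon\to0$. Hence $P_0$ and
\[
\eta=F(\cdot,-1):\Sigma\to SU(2)=\Sp^3
\]
are uniformly as close to $I$ as we wish.

Put $y=P_0s$ and $\Xi=\Theta_y$. The form $F^{-1}dF=(\lambda^{-1}-1)P\Theta_sP^{-1}dz-dP\,P^{-1}$ is skew-Hermitian and vanishes at $\lambda=1$. Its only negative Fourier mode is $\lambda^{-1}\Xi\,dz$. Therefore
\[
F^{-1}dF=(\lambda^{-1}-1)\,\Xi\,dz-(\lambda-1)\,\Xi^*d\bar z .
\]
The Maurer-Cartan equation gives $\Xi_{\bar z}=[\Xi,\Xi^*]$. Thus $\eta_z=-2\eta\Xi$ and
\[
\eta_{z\bar z}=-2\eta(\Xi\Xi^*+\Xi^*\Xi)=-2|y|^4\eta .
\]
The quadratic form of $\R^4\supset SU(2)$ is the determinant. So $\eta$ is a conformal minimal immersion, and its metric $4|y|^4|dz|^2$ is complete.

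Comparing the coefficients of $\lambda^0dz$ in the two expressions for $F^{-1}dF$ gives $(P_0)_z=[P_1,\Xi]P_0$. Hence $y_z=P_0s'-\Xi P_1y$, where the last term is a multiple of $y$. It follows that $\det(y,y_z)=\det(s,s')$. The square of the normal component of $\eta_{zz}=-2\eta\Xi_z$ equals
\[
\det\eta_{zz}=4\det\Xi_z=-4\det(y,y_z)^2\ne0 .
\]
So the second fundamental form has no zeros.
\end{proof}

\section{A parametrization}

We regard $\Q^4_c$ as $\R^4$, or as a component of the quadric $\langle x,x\rangle=c$ in $\R^5$ or $\R^5_1$. Let $f$ be a hypersurface with unit normal $\xi$ and an orthonormal tangent frame $e_1,e_2,e$ such that $Ae=0$. Let $\theta_1,\theta_2,\tau$ be the dual frame, $\theta=\theta_1+i\theta_2$ and $E=e_1-ie_2$. Then
\begin{equation}\label{frame}
\begin{aligned}
df&=\re(\theta E)+\tau e,& de&=\re(\sigma E)-c\tau f,\\
d\xi&=-\re(\beta E),& dE&=i\omega E-\bar\sigma e+\bar\beta\xi-c\bar\theta f,
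\end{aligned}
\end{equation}
where $\omega$ is real, $\sigma=\theta\circ\nabla e$ and $\beta=\theta\circ A$. The integrability conditions are
\begin{gather}
d\theta=-i\omega\wedge\theta+\tau\wedge\sigma,\qquad d\sigma=-i\omega\wedge\sigma-c\,\tau\wedge\theta,\label{s1}\\
\re(\theta\wedge\bar\beta)=\re(\sigma\wedge\bar\beta)=0,\label{s2}\\
d\omega=-\tfrac i2(\sigma\wedge\bar\sigma+\beta\wedge\bar\beta+c\,\theta\wedge\bar\theta),\quad
d\tau=\re(\sigma\wedge\bar\theta),\quad d\bar\beta=i\omega\wedge\bar\beta.\label{s3}
\end{gather}
The second fundamental form is $\re(\bar\beta\theta)$. So $f$ is minimal if and only if $\bar\beta=b\theta$ for a function $b$, and then $|A|=\sqrt2|b|$. On the plane we use the convention $*dz=-i\,dz$.

\begin{proposition}\label{par}
Let $(w,a,Q)$ solve \eqref{sys} on a simply connected domain $D$, with $\sn_{-c}a\ne0$. On $D\times\R$ put $\zeta=t+ia$ and
\begin{equation}\label{forms}
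\begin{gathered}
\theta=\sn_c(\zeta)\,e^wdz,\qquad\sigma=\cs_c(\zeta)\,e^wdz,\qquad\bar\beta=Qe^{-w}dz,\\
\tau=dt+*da,\qquad\omega=*dw.
\end{gathered}
\end{equation}
These forms define a minimal immersion $f:D\times\R\to\Q^4_c$ with $K=0$. Its metric and shape operator satisfy
\begin{equation}\label{met}
ds^2=(\sn_c^2t+\sn_{-c}^2a)\,e^{2w}|dz|^2+(dt+*da)^2,\qquad
|A|=\frac{\sqrt2\,|Q|e^{-2w}}{|\sn_c\zeta|}.
\end{equation}
If $\sn_{-c}^2(a)\,e^{2w}|dz|^2$ is complete, then so is $f$.
\end{proposition}

\begin{proof}
The addition formulas give $|\sn_c\zeta|^2=\sn_c^2t+\sn_{-c}^2a>0$ and
\begin{equation}\label{add}
2\im(\cs_c\zeta\ \overline{\sn_c\zeta})=-\sn_{-c}(2a),\qquad
|\cs_c\zeta|^2+c|\sn_c\zeta|^2=\cs_{-c}(2a).
\end{equation}
The forms $dw+i\omega=2w_zdz$ and $d\zeta-\tau=2ia_zdz$ are multiples of $dz$, which gives \eqref{s1}. Equations \eqref{s2} are immediate. By \eqref{add}, the three equations \eqref{s3} are precisely the three equations \eqref{sys}. So \eqref{frame} can be integrated, and \eqref{met} follows.

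Under the last hypothesis, a path of finite length projects to a path of finite length in a compact part of $D$. Along it, both $*da$ and $dt+*da$ are absolutely integrable. Hence $t$ stays bounded, and the path does not diverge.
\end{proof}

If $Q\not\equiv0$, this hypersurface is not totally geodesic, and
\begin{equation}\label{phi}
\phi=\frac{\cs_c\zeta}{\sn_c\zeta},\qquad\phi^2+c=\frac1{\sn_c^2\zeta},\qquad u=-\frac{\sn_{-c}(2a)}{2|\sn_c\zeta|^2}.
\end{equation}

\begin{example}\label{ode}
Take $Q=1$, and let $w$ and $a$ depend only on $\re z$. Then \eqref{sys} is a system of ordinary differential equations, and it has a local solution with $a(0)=1$. By \eqref{phi}, hypersurfaces with generic points exist for every $c$.
\end{example}

\begin{example}\label{flat}
Let $c=0$. The equations for $w$ and $Q$ are the Gauss and Codazzi equations of a minimal surface in $\Sp^3$ with metric $e^{2w}|dz|^2$ and second fundamental form $\re(Q\,dz^2)$. By \eqref{frame}, this surface is $\eta=e$. The remaining equation is $\Delta_{g_\eta}a+2a=0$. Since $d\eta=\re(e^wdz\,E)$, we get
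\[
df=t\,d\eta-a\,{*d\eta}+(dt+*da)\,\eta,
\]
which is \eqref{euc}.
\end{example}

\section{The nullity distribution}

In this section $f:M^3\to\Q^4_c$ is minimal, has $K=0$, and is not totally geodesic. By analyticity, $A\neq0$ on an open dense set. We use the result of \cite[Section 5]{SH} that \emph{the line field $\ker A$ on this set extends to an analytic line field on $M^3$}; see also \cite{DKSV1,DKSV2,DKSV3}. Let $e$ be a local unit section of it. The next two lemmas are essentially contained in \cite{HSV1,HSV2,HSV3,SH}. We include proofs in our notation.

\begin{lemma}\label{har}
We have $\sigma=\phi\theta$ for a harmonic function $\phi=v+iu$, and
\begin{equation}\label{ric}
d\phi\equiv-(\phi^2+c)\,\tau\pmod\theta.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\phi\theta+\phi_1\bar\theta+\phi_2\tau$. Equation \eqref{s2} gives $b\phi_2=0$. Wedging the last equation in \eqref{s3} with $\theta$ gives $b\phi_1=0$. So $\sigma=\phi\theta$ on a dense set, hence everywhere, and \eqref{s1} gives \eqref{ric}.

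The Hodge operator of $M^3$ satisfies $\star\theta=i\tau\wedge\theta$. Moreover $d\tau=2u\,{\star\tau}$ and $\operatorname{div}e=2v$. Hence $\star d\phi=-(\phi^2+c)\,{\star\tau}+i\tau\wedge d\phi$, and $\Delta\phi=(\phi^2+c)(2\phi-2v-2iu)=0$.
\end{proof}

A change of frame can only change the signs of $u$ and $v$. So $u^2$ and $v^2$ are smooth functions on all of $M^3$. The leaves are geodesics, and along them $\phi'=-(\phi^2+c)$. If $M^3$ is complete, then $\phi$ cannot blow up in finite time, so
\begin{equation}\label{blow}
u(p)=0\quad\Longrightarrow\quad v(p)^2+c\le0 .
\end{equation}

\begin{lemma}\label{std}
Let $M^3$ be complete. For $c\le0$, $f$ is standard if and only if $u\equiv0$. For $c=1$, it is standard if and only if $\phi^2\equiv-1$.
\end{lemma}

\begin{proof}
Let $c\le0$. In the standard examples $e^\perp$ is integrable, so $u=0$. Conversely, let $u=0$. Then $dv=-(v^2+c)\tau$ by \eqref{ric}, and $v^2+c\le0$ by \eqref{blow}. If $c=0$, then $e$ is a constant vector. If $c=-1$, the non-zero vector $n=e-vf$ satisfies $dn=-v\tau n$ and $\langle n,n\rangle=1-v^2\ge0$, so it has a constant spacelike or null direction. In both cases $e$ is normal to a fixed family of parallel hyperplanes, equidistant hypersurfaces or horospheres. Each leaf is complete, so it meets a given member of the family exactly once. The resulting cross-section is minimal in that member, and $f$ is standard.

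Let $c=1$. By \cite[Theorem 1.1]{SH}, $f$ is locally the polar map of a branched minimal surface, namely of its Gauss map $\xi$ on the local space of leaves. By \eqref{frame}, the second fundamental form of this surface is $\re\big(b\theta^2(f+\phi e)\big)$ where $b\ne0$. Its curvature ellipse is a circle exactly when $f+\phi e$ is isotropic, that is, when $1+\phi^2=0$.
\end{proof}

\begin{lemma}\label{nf}
Near a generic point there are coordinates $(z,t)$ and a frame in which $f$ is given by \eqref{forms}, for a solution of \eqref{sys} with $\sn_{-c}(2a)\ne0$.
\end{lemma}

\begin{proof}
Since $\phi^2+c\ne0$, we can write $\phi=\cs_c\zeta/\sn_c\zeta$ for a smooth local function $\zeta=t+ia$. Then \eqref{ric} becomes $d\zeta\equiv\tau\pmod\theta$. In particular $e(t)=1$ and $e(a)=0$. By \eqref{s1}, the form $\vartheta=\theta/\sn_c\zeta$ satisfies $d\vartheta=-i\omega\wedge\vartheta$.

Take $e_1,e_2$ parallel along the leaves. Then $\vartheta$, $\omega$, $\beta$ and their differentials are annihilated by $e$, so these forms descend to the local space of leaves. Choose an isothermal coordinate $z$ there, and rotate the frame so that $\vartheta=e^wdz$. Now $(dw+i\omega)\wedge dz=0$ gives $\omega=*dw$, and $(d\zeta-\tau)\wedge dz=0$ gives $\tau=dt+*da$. Defining $Q$ by $\bar\beta=Qe^{-w}dz$, we obtain \eqref{forms}. As before, \eqref{s3} gives \eqref{sys}. Finally, $\sn_{-c}(2a)\ne0$ by \eqref{phi}.
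\end{proof}

\section{Proofs of the theorems}

The Omori-Yau principle states that, for each smooth function $\psi$ bounded from above, there is a sequence of points along which $\psi\to\sup\psi$, $|\nabla\psi|\to0$ and $\limsup\Delta\psi\le0$. We need two known facts about it.
\begin{itemize}
\item It holds on a complete manifold with $\operatorname{Ric}\ge-k(r)^2$, where $k\ge1$ is smooth and non-decreasing and $\int_0^\infty dr/k=\infty$ \cite{Bo}.
\item When it holds, every smooth solution of $\Delta\psi\ge2\psi^2$ satisfies $\psi\le0$; see \cite[Section 1]{DKSV3}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
$a)$ The Gauss equation gives $\operatorname{Ric}\ge2c-|A|^2$. So \eqref{growth} implies the Omori-Yau principle, with $k$ a smoothing of $C\kappa(r+1)$. Assume that the principle holds and that $f$ is not totally geodesic. By Lemma \ref{har},
\[
\Delta(|\phi|^2-|c|)=2|\nabla u|^2+2|\nabla v|^2\ge2|\phi^2+c|^2\ge2(|\phi|^2-|c|)^2 .
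\]
Hence $|\phi|^2\le|c|$. For $c=0$ this gives $\phi=0$.

For $c=-1$ and $0<\varepsilon<1$, the bounded function $\psi=u^2+\varepsilon v^2$ satisfies $\Delta\psi\ge2\varepsilon|\phi^2-1|^2$. Along an Omori-Yau sequence we therefore have $\phi^2\to1$, so $\sup\psi=\varepsilon$. Thus $u^2\le\varepsilon$ for every $\varepsilon$, and $u=0$. For $c=1$, the same argument with $v^2+\varepsilon u^2$ gives $v=0$, and then \eqref{ric} gives $u^2=1$. In each case $f$ is standard by Lemma \ref{std}.

$b)$ Apply Theorem \ref{T2}, proved next, to Example \ref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{nf}, near the given point $f$ comes from a solution $(w_*,a_*,Q_*)$ with $\sn_{-c}(2a_*(0))\ne0$ and $Q_*\not\equiv0$. Choose $\varepsilon$ so that $\sn_{-c}(2a)\ne0$ whenever $|a-a_*(0)|\le\varepsilon$, and take the solutions $(w,a,Q)$ of Proposition \ref{sol}. For them, $|\sn_{-c}a|$ has a positive lower bound. Proposition \ref{par} turns them into complete minimal immersions of $B\times\R\cong\R^3$ with $K=0$.

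The forms \eqref{forms} converge smoothly to those of $f$. If we integrate \eqref{frame} with the frame of $f$ at the given point as initial value, the immersions converge smoothly to $f$ near that point. Eventually $Q\not\equiv0$, and then they are non-standard by \eqref{phi} and Lemma \ref{std}.

Fix one of them. By \eqref{met}, there is $C_1$ such that $|A|\le C_1|Q|e^{-2w}$, and such that a point $(z,t)$ at distance $r\ge1$ from the base point has $\operatorname{dist}_g(0,z)\le C_1r$. Proposition \ref{sol}$b)$ now gives $|A|\le\kappa(r)$ for all large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$a)$ Suppose that $f$ is not a cylinder. Since $M^3$ is simply connected, $e$ and $\phi$ are globally defined, and $u\not\equiv0$ by Lemma \ref{std}. We claim that $u$ has no zeros. Otherwise, some small ball on which $u\neq0$ has a zero $p$ of $u$ on its boundary. By Hopf's lemma $du_p\neq0$, so $\{u=0\}$ is a surface near $p$. By \eqref{blow}, $\phi$ vanishes on this surface, so $d\phi_p$ has real rank one. But \eqref{ric} shows that $d\phi_p$ is a complex multiple of $\theta$, so its rank is $0$ or $2$. This contradiction proves the claim.

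Choose the orientation so that $u<0$. Then $1/\phi=t+ia$ is globally defined, with $a>0$ and $e(t)=1$. The complete flow of $e$ identifies $M^3$ with $\Sigma\times\R$, where $\Sigma=\{t=0\}$. Lemma \ref{nf} and Example \ref{flat} give \eqref{euc}. The simply connected Riemann surface $\Sigma$ carries the positive, strictly superharmonic function $a$, so it is the disc. The converse follows from Proposition \ref{par} and Example \ref{flat}.

$b)$ By Theorem \ref{CY}, there is a complete simply connected minimal surface $\eta$ in $\Sp^3$ with $Q$ nowhere zero and $a=\langle\eta,p_0\rangle\ge\frac12$, for some $p_0\in\Sp^3$. Since $\eta$ is minimal, $\Delta_{g_\eta}a+2a=0$. The hypersurface \eqref{euc} is complete, and by \eqref{met} it has type number $2$ everywhere. By \eqref{phi}, $u$ has no zeros.

On a cylinder or a cone over a surface, $e^\perp$ is integrable and $u=0$. On a ruled open set, the second fundamental form vanishes on each ruling plane, so that plane contains $e$. For $X\perp e$ in the plane, $\nabla_Xe$ stays in the plane, and again $u=0$. So no open part of $f$ is surface-like or ruled.

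Finally, replacing $Q$ by $e^{i\alpha}Q$ preserves \eqref{sys} and the metric in \eqref{met}. The second fundamental form becomes $\re(e^{i\alpha}Q\zeta\,dz^2)$. No two of these forms with $0\le\alpha<\pi$ agree up to sign. Hence this associated family is a non-trivial isometric deformation of $f$.
\end{proof}

\end{document}
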